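\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\begin{document}
\title[An elementary proof of the reality of the eigenvalues]
{An elementary proof of the reality of the eigenvalues for a class of
$\mathcal{PT}$-symmetric oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $-u''(z)-[(iz)^m+P(iz)]u(z)=\lambda u(z)$, where $m\geq 2$,
the polynomial $P(z)=a_1z^{m-1}+\cdots+a_{m-1}z$ is real, and $u$ tends to
zero on the rays $\arg z=-\frac{\pi}{2}\pm\frac{2\pi}{m+2}$. Shin proved that
every eigenvalue is positive if $(j-k)a_k\geq 0$ for all $k$ and some
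$1\leq j\leq\frac m2$. His theorem contains the conjecture of Bessis and
Zinn-Justin.

We give a short, self-contained proof in which $\lambda$ is never varied. An
eigenfunction is compared with its mirror image along one ray, and a non-real
eigenvalue is excluded by a differential inequality. No spectral determinant,
Stokes multiplier, factorization theorem or large-$\lambda$ estimate is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main results}
Fix an integer $m\geq 2$ and a real polynomial
$P(z)=a_1z^{m-1}+a_2z^{m-2}+\cdots+a_{m-1}z$. We call $\lambda\in\C$ an
\emph{eigenvalue} of
\begin{equation}\label{problem}
-u''(z)-[(iz)^m+P(iz)]u(z)=\lambda u(z)
\end{equation}
if some solution $u\not\equiv 0$ tends to zero at infinity on both of the rays
$\arg z=-\frac{\pi}{2}\pm\frac{2\pi}{m+2}$. Our purpose is to give a simple
proof of the main theorem of \cite{Shin}.

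\begin{theorem}[Shin]\label{main}
Suppose there is a $j$ with $1\leq j\leq\frac m2$ such that $(j-k)a_k\geq 0$
for $k=1,\dots,m-1$. Then every eigenvalue of \eqref{problem} is real and
positive.
\end{theorem}

The hypothesis survives when $j$ is replaced by its integer part, so we take
$j$ to be an integer. For $m=3$ it is classical that the boundary conditions
are equivalent to decay at both ends of the real axis \cite{Sibuya}. The choice
$j=1$, $P(z)=\beta z^2-\gamma z$ therefore gives the following.

\begin{corollary}\label{cubic}
For $\beta\in\R$ and $\gamma\geq 0$, the problem
$-u''+(ix^3+\beta x^2+i\gamma x)u=\lambda u$, $u(\pm\infty)=0$, has only
positive eigenvalues.
\end{corollary}

The idea of the proof is as follows. After a rotation, an eigenfunction $v$ and
its mirror image $w(z)=\overline{v(\bar z)}$ solve the same equation, with
parameters $\lambda$ and $\bar\lambda$. If $\Im\lambda<0$, then $|v|>|w|$ far
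out on a certain ray from the origin. We strengthen this inequality to one that
propagates inward along the ray. It then holds at the origin, where obviously
$|v|=|w|$.

Section \ref{properties} describes $v$ and $w$ near infinity, and Section
\ref{proof} contains the propagation argument and completes the proof. In
Section \ref{extensions} we record what the same argument gives for other
polynomials. The last section lists some questions that it leaves open.

\subsection{Motivation and earlier work}
Bessis and Zinn-Justin conjectured the case $\gamma=0$ of Corollary
\ref{cubic}, and Bender and Boettcher \cite{BB} extended the conjecture to
higher powers. Dorey, Dunning and Tateo \cite{DDT} proved reality for a family
that includes the case $P=0$, and Shin \cite{Shin} developed their method to
obtain Theorem \ref{main}.

That method treats the decaying solutions as entire functions of $\lambda$. It
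bounds their order of growth by Sibuya's large-$\lambda$ asymptotics
\cite{Sibuya}, factors them by Hadamard's theorem, and places their zeros in a
half-plane by studying an auxiliary eigenvalue problem. A Stokes relation then
forces two infinite products to have equal moduli, which can happen only for
real $\lambda$.

Most later proofs keep this outline. For the potential $ix^3$, Giordanelli and
Graf \cite{GG} replace the products by the Phragm\'en--Lindel\"of principle.
Eremenko \cite{Eremenko} isolates the part of the argument that concerns entire
functions alone. Ramond \cite{Ramond} recasts it in terms of cross-ratios and
Blaschke products, and obtains further results on simplicity and counting.
A different approach to the cubic, by continuation from the harmonic
oscillator, is due to Grecchi and Martinez \cite{GM}. The review \cite{BH}
names $-z^4$ as the only anharmonic member of the Bender--Boettcher family for
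which a proof by elementary calculus is known.

The proof below uses calculus, Cauchy's estimate for a derivative, and the
leading behavior of $v'/v$ at infinity for one fixed equation. The last fact is
classical, and we include its proof. From \cite{DDT} we take the idea of
contradicting an equality of two moduli. From \cite{Shin} we take the choice of
the two rays in Section \ref{proof} and, with a small change, the argument that
real eigenvalues are positive. The comparison argument that gives reality is,
as far as we know, new.

\section{Properties of the solutions}\label{properties}

Let $u$ be an eigenfunction with eigenvalue $\lambda$, and put
\[
Q(z)=z^m+P(z),\qquad v(z)=u(-iz),\qquad w(z)=\overline{v(\bar z)}.
\]
Since $Q$ is real, the entire functions $v$ and $w$ satisfy
\begin{equation}\label{pair}
v''=(Q+\lambda)v,\qquad w''=(Q+\bar\lambda)w.
\end{equation}
Both tend to zero on the rays $\arg z=\pm\frac{2\pi}{m+2}$, and $|v|=|w|$ on
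$\R$. In particular $\bar\lambda$ is also an eigenvalue, with the roles of $v$
and $w$ exchanged.

Primes will always denote $d/dz$. If $y''=Vy$, then on the ray
$z=re^{i\theta}$ we have
\begin{equation}\label{green}
\frac{d}{dr}\bigl(y'\bar y\bigr)=e^{i\theta}V|y|^2+e^{-i\theta}|y'|^2 ,
\end{equation}
which is the differential form of Hille's Green transform \cite{Hille}.

Let $\Sigma$ be the sector $-\frac{\pi}{m+2}<\arg z<\frac{5\pi}{m+2}$, and take
the branches of powers of $z$ in $\Sigma$ that are positive for $z>0$. The next
statement is a weak form of the Liouville--Green approximation; see
\cite[Section 7.4]{Hille} or \cite[Theorem 6.1]{Sibuya}. A reader who knows it
may skip the proof.

\begin{proposition}\label{wkb}
Let $V$ be a monic complex polynomial of degree $m\geq2$. Let $y\not\equiv0$
solve $y''=Vy$ and tend to zero on the ray $\arg z=\frac{2\pi}{m+2}$. Then in
each closed subsector of $\Sigma$, the function $y$ has no zeros of large
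modulus, and $y'/y\sim z^{m/2}$ uniformly as $z\to\infty$.
\end{proposition}

\begin{proof}
The variable $\zeta=-\frac{2}{m+2}z^{(m+2)/2}$ maps $\Sigma$ onto the sector
$|\arg\zeta|<\frac{3\pi}{2}$ of the Riemann surface of the logarithm, and maps
the given ray onto the positive axis. Fix $0<\epsilon<\frac\pi4$. It suffices
to show that
\[
s=\frac{y'+z^{m/2}y}{y'-z^{m/2}y}\in\C\cup\{\infty\}
\]
tends to $\infty$ uniformly for $|\arg\zeta|\leq\frac{3\pi}{2}-2\epsilon$.
Where $s$ is finite, the equation for $y$ gives
\[
\frac{ds}{d\zeta}
=-2s+\frac{z^{-m}V-1}{2}\,(s-1)^2-\frac{m}{4z^{m/2+1}}\,(s^2-1)
=-2s+o(1)\bigl(1+|s|^2\bigr).
\]

Call a polygonal path in the $\zeta$-sector \emph{rightward} if each segment
has a direction $e^{i\psi}$ with $|\psi|\leq\frac\pi2-\epsilon$. Fix $M>0$. At
a point where $|s|=M$, the derivative of $|s|$ with respect to arc length on
such a path is at most $-2M\sin\epsilon+o(1)$. So on a rightward path far from
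the origin, the inequality $|s|\leq M$ persists once it holds.

Each $\zeta_0$ with $|\arg\zeta_0|\leq\frac{3\pi}{2}-2\epsilon$ is the start of
a rightward path that stays in $|\zeta|\geq|\zeta_0|\sin\epsilon$ and ends by
following the positive axis to $+\infty$. Indeed, by symmetry let
$\arg\zeta_0\geq0$. Move with $\psi=\frac\pi2-\epsilon$ as long as
$\arg\zeta>\frac\pi2$, and then with $\psi=-\frac\pi4$ until $\arg\zeta=0$.

Now suppose $|s(\zeta_0)|\leq M$ with $|\zeta_0|$ large. Then $s$ is bounded as
$\zeta\to+\infty$, so $ds/d\zeta=-2s+o(1)$ there, and hence $s\to0$. It follows
that $\frac1y\frac{dy}{d\zeta}=\frac{1+s}{1-s}\to1$ and $|y|\to\infty$ on the
given ray, contrary to hypothesis. Thus $|s(\zeta_0)|>M$ whenever $|\zeta_0|$
is large enough.
\end{proof}

Proposition \ref{wkb} applies to both $v$ and $w$. To compare them on a ray
$z=re^{i\theta}$, we introduce four functions of $r\geq0$:
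\begin{align*}
A&=|v|^2-|w|^2, & J&=\Im\bigl[e^{-i\theta}(v'\bar v-w'\bar w)\bigr],\\
B&=|v'|^2-|w'|^2, & W&=v'w-vw'.
\end{align*}

\begin{lemma}\label{far}
Let $m\geq3$, $\Im\lambda<0$ and $0<\theta\leq\frac{2\pi}{m}$. Then $A>0$ and
$J>|W|$ for all large $r$.
\end{lemma}

\begin{proof}
Put $\mu=-\Im\lambda>0$ and $\kappa=\frac m2-1$, so that $0<\kappa\theta<\pi$.
Since $\frac{2\pi}{m}<\frac{5\pi}{m+2}$, the sector $0\leq\arg z\leq\theta$ is
a closed subsector of $\Sigma$.

Let $p=v'/v$, $q=w'/w$ and $\delta=p-q$. We subtract the Riccati equations
$p'+p^2=Q+\lambda$ and $q'+q^2=Q+\bar\lambda$ to get
\begin{equation}\label{riccati}
\delta=-\frac{2i\mu+\delta'}{p+q},
\end{equation}
where $p+q\sim2z^{m/2}$ by Proposition \ref{wkb}. If $\delta=O(|z|^b)$ in every
closed subsector of $\Sigma$, then $\delta'=O(|z|^{b-1})$ in every closed
subsector, by Cauchy's estimate on discs of radius proportional to $|z|$. We
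may start with $b=\frac m2$, and \eqref{riccati} improves this to $b=-1$. Hence
$\delta'\to0$, and a second use of \eqref{riccati} gives
\[
\delta\sim-i\mu z^{-m/2}.
\]

Since $|v(r)|=|w(r)|$, integration of $\delta=(\log(v/w))'$ over the arc
$z=re^{i\tau}$, $0\leq\tau\leq\theta$, yields
\[
\log\left|\frac{v(re^{i\theta})}{w(re^{i\theta})}\right|
=\int_0^\theta\Re\bigl(iz\delta(z)\bigr)\,d\tau
=\mu r^{-\kappa}\left(\int_0^\theta\cos\kappa\tau\,d\tau+o(1)\right).
\]
Therefore $A/|v|^2\sim cr^{-\kappa}$ with
$c=\frac{2\mu}{\kappa}\sin\kappa\theta>0$. In particular $A>0$ for large $r$.

Finally, $v'\bar v-w'\bar w=pA+\delta|w|^2$ and $W=\delta vw$, while
$\Im(e^{-i\theta}p)\sim r^{m/2}\sin\kappa\theta$. Using $|w|<|v|$, we obtain
\[
\frac{J-|W|}{|v|^2}\geq\frac{A}{|v|^2}\Im(e^{-i\theta}p)-2|\delta|
\sim c\,r\sin\kappa\theta,
\]
which is positive for large $r$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

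When $m=2$, the function $y(x)=v(ix-\frac{a_1}{2})$ satisfies
$-y''+(x^2+\frac14a_1^2)y=\lambda y$ for $x\in\R$. Proposition \ref{wkb},
applied to $v$ and to $w$, shows that $y'/y\sim-x$ as $x\to\pm\infty$. So we
may multiply by $\bar y$ and integrate by parts, which gives $\lambda>0$.

From now on let $m\geq3$. We use the two angles
\[
\theta=\frac{\pi}{m-j},\qquad\phi=\frac{\pi}{m-j+1}.
\]
Since $m-j\geq2$ and $1\leq j\leq\frac m2$, they satisfy
\begin{equation}\label{angles}
0<\theta\leq\min\Bigl\{\frac\pi2,\frac{2\pi}{m}\Bigr\},\qquad
\frac{\pi}{m+2}<\phi<\frac{3\pi}{m+2}.
\end{equation}
Put $a_0=1$. For $0\leq k\leq m-1$ we have $(j-k)a_k\geq0$ and
$|j-k|\leq m-j$. Hence $a_k\sin((j-k)t)\geq0$ for $0<t\leq\theta$. Because
$(m-k)\theta=\pi+(j-k)\theta$ and $(m-k+1)\phi=\pi+(j-k)\phi$, it follows that
for all $r\geq0$,
\begin{align}
\Im Q(re^{i\theta})
&=-\sum_{k=0}^{m-1}a_kr^{m-k}\sin((j-k)\theta)\leq0,\label{sign1}\\
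\Im\bigl[e^{i\phi}Q(re^{i\phi})\bigr]
&=-\sum_{k=0}^{m-1}a_kr^{m-k}\sin((j-k)\phi)\leq0.\label{sign2}
\end{align}

\medskip
\emph{Reality.}
Suppose that $\lambda\notin\R$. Exchanging $v$ and $w$ if necessary, we may
assume $\mu=-\Im\lambda>0$. Consider $A$, $B$, $J$ and $W$ on the ray
$z=re^{i\theta}$. Expanding the squares verifies the identity
\begin{equation}\label{lagrange}
AB=|v'\bar v-w'\bar w|^2-|W|^2 .
\end{equation}
Since $J\leq|v'\bar v-w'\bar w|$, we conclude that
\begin{equation}\label{cone}
J>|W|\quad\text{implies}\quad AB>0.
\end{equation}
Next, \eqref{pair} and \eqref{green} give
\[
\frac{dJ}{dr}=A\Im Q-B\sin2\theta-\mu\bigl(|v|^2+|w|^2\bigr),\qquad
\left|\frac{dW}{dr}\right|=2\mu|v||w|.
\]
Here $\Im Q\leq0$ by \eqref{sign1}, and $\sin2\theta\geq0$ by \eqref{angles}.
As $|v|^2+|w|^2\geq2|v||w|$, we see that
\begin{equation}\label{monotone}
-\frac{dJ}{dr}\geq\left|\frac{dW}{dr}\right|
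\quad\text{wherever $A\geq0$ and $B\geq0$.}
\end{equation}

By Lemma \ref{far} there is an $R>0$ with $A(R)>0$ and $J(R)>|W(R)|$. Then
$B(R)>0$ by \eqref{cone}. Since $A(0)=0$, the product $AB$ has a largest zero
$r_0$ in $[0,R)$, and both $A$ and $B$ are positive on $(r_0,R]$. Integrating
\eqref{monotone} over this interval gives $J(r_0)-J(R)\geq|W(r_0)-W(R)|$, and
so
\[
J(r_0)-|W(r_0)|\geq J(R)-|W(R)|>0.
\]
By \eqref{cone} we get $A(r_0)B(r_0)>0$, which contradicts the choice of $r_0$.
Hence $\lambda$ is real.

\medskip
\emph{Positivity.}
Suppose that $\lambda\leq0$, and let $y$ be either $v$ or $w$. On the ray
$z=re^{i\phi}$, Proposition \ref{wkb} gives
\[
\frac{d}{dr}\log|y|=\Re\Bigl(e^{i\phi}\frac{y'}{y}\Bigr)
\sim r^{m/2}\cos\frac{(m+2)\phi}{2},
\]
and the cosine is negative by \eqref{angles}. Thus $y$ decays exponentially,
and $y'\bar y=|y|^2\,y'/y\to0$. By \eqref{green} and \eqref{sign2},
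\[
\frac{d}{dr}\Im(y'\bar y)
=\bigl(\Im[e^{i\phi}Q]+\lambda\sin\phi\bigr)|y|^2-|y'|^2\sin\phi
\leq-|y'|^2\sin\phi .
\]
Integrating over the ray, we find $\Im\bigl(y'(0)\overline{y(0)}\bigr)>0$ for
both $y=v$ and $y=w$. This is impossible, because $v'(0)\overline{v(0)}$ and
$w'(0)\overline{w(0)}$ are complex conjugates. Therefore $\lambda>0$, and
Theorem \ref{main} is proved. \qed

\begin{remarks}
1. The identity \eqref{lagrange} is the familiar indefinite form of Lagrange's
identity, which underlies the reverse Cauchy--Schwarz inequality. In
\cite{DDT,Shin} the conclusion $|v(0)|\neq|w(0)|$ comes from an inequality of
Hermite--Biehler type for an entire function of $\lambda$. Here it comes from
the single inequality $J>|W|$.

2. The reality argument integrates over a bounded interval, and does not
require $v$ to decay on the ray $\arg z=\theta$. So the case $m=4$, $j=2$,
where this ray is the edge of a Stokes sector, needs no separate treatment.
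\end{remarks}

\section{Extensions of Theorem \ref{main}}\label{extensions}

For $m\geq3$, the hypothesis on the coefficients entered the proof only through
\eqref{angles}, \eqref{sign1} and \eqref{sign2}. We have therefore also proved
the following criteria, which are close to those used in
\cite[Section 4]{Shin}.

\begin{theorem}\label{general}
Let $m\geq3$, let $P$ be real, and put $Q(z)=z^m+P(z)$.
\begin{enumerate}
\item[(i)] If $\Im Q\leq0$ on a ray $\arg z=\theta$ with
$0<\theta\leq\min\{\frac\pi2,\frac{2\pi}{m}\}$, then every eigenvalue of
\eqref{problem} is real.
\item[(ii)] If $\Im(e^{i\phi}Q)\leq0$ on a ray $\arg z=\phi$ with
$\frac{\pi}{m+2}<\phi<\frac{3\pi}{m+2}$, then every real eigenvalue of
\eqref{problem} is positive.
\end{enumerate}
\end{theorem}

For example, let $m\geq4$ and $P(z)=\alpha z^3+\beta z^2+\gamma z$ with
$\alpha,\gamma<0$. For $\theta=\frac\pi m$ we have
\[
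\Im Q(re^{i\theta})
=r\sin\theta\,\bigl[\alpha(4\cos^2\theta-1)r^2+2\beta r\cos\theta+\gamma\bigr].
\]
The bracket is non-positive for all $r\geq0$ when
$\beta\leq\sqrt{\alpha\gamma\,(3-\tan^2\theta)}$. Part (i) then recovers the
reality statement for these potentials in \cite[Section 4]{Shin}.

\section{Conclusions}

The reality of the eigenvalues in Theorem \ref{main} follows from the
monotonicity of $J-|W|$ along one ray, together with its sign near infinity.
Since only one eigenfunction is examined, the argument does not address the
existence or the distribution of the eigenvalues; for these see
\cite{Sibuya,Ramond}. Nor does it answer Shin's question about $j>\frac m2$.
It would be interesting to know whether the comparison can be made along a
curved path, or adapted to boundary conditions in Stokes sectors that are
farther apart.

\begin{thebibliography}{99}

\bibitem{BB}
C. M. Bender and S. Boettcher,
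\emph{Real spectra in non-Hermitian Hamiltonians having $\mathcal{PT}$
symmetry}, Phys. Rev. Lett. \textbf{80} (1998), 5243--5246.

\bibitem{BH}
C. M. Bender and D. W. Hook,
\emph{$\mathcal{PT}$-symmetric quantum mechanics}, arXiv:2312.17386.

\bibitem{DDT}
P. Dorey, C. Dunning and R. Tateo,
\emph{Spectral equivalences, Bethe ansatz equations, and reality properties in
$\mathcal{PT}$-symmetric quantum mechanics},
J. Phys. A \textbf{34} (2001), 5679--5704.

\bibitem{Eremenko}
A. Eremenko,
\emph{Entire functions, PT-symmetry and Voros's quantization scheme},
arXiv:1510.02504.

\bibitem{GG}
I. Giordanelli and G. M. Graf,
\emph{The real spectrum of the imaginary cubic oscillator: an expository
proof}, Ann. Henri Poincar\'e \textbf{16} (2015), 99--112.

\bibitem{GM}
V. Grecchi and A. Martinez,
\emph{The spectrum of the cubic oscillator},
Comm. Math. Phys. \textbf{319} (2013), 479--500.

\bibitem{Hille}
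E. Hille,
\emph{Lectures on Ordinary Differential Equations},
Addison-Wesley, Reading, MA, 1969.

\bibitem{Ramond}
T. Ramond,
\emph{Odd PT-symmetric oscillators: counting and reality of the spectrum
through cross-ratios}, arXiv:2612.06010.

\bibitem{Shin}
K. C. Shin,
\emph{On the reality of the eigenvalues for a class of
$\mathcal{PT}$-symmetric oscillators},
Comm. Math. Phys. \textbf{229} (2002), 543--564; arXiv:math-ph/0201013.

\bibitem{Sibuya}
Y. Sibuya,
\emph{Global Theory of a Second Order Linear Ordinary Differential Equation
with a Polynomial Coefficient}, North-Holland, Amsterdam, 1975.

\end{thebibliography}

\end{document}
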